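\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\def\C{\mathbb C}\def\N{\mathbb N}
\def\A{\mathcal A}\def\D{\mathcal D}\def\E{\mathcal E}
\def\L{\mathcal L}\def\M{\mathcal M}\def\S{\mathcal S}
\def\g{\mathfrak g}\def\va{\mathbf a}\def\vb{\mathbf b}
\def\Hom{{\rm Hom}}\def\End{{\rm End}}\def\Res{{\rm Res}}
\def\<{\langle}\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Quantum vertex algebras generated by diagonal sets of fields and by Drinfeld currents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li proved that a quasi $\S_{trig}$-local set of fields generates a weak quantum vertex algebra. We show that it generates a quantum vertex algebra if the fields commute up to scalar rational functions and act irreducibly, and that neither hypothesis can be dropped. We then prove that the Drinfeld currents on any restricted $U_q(\hat\g)$-module, of any level, generate a quantum vertex algebra, for every complex $q$ outside an explicit finite set of roots of unity. The statement fails for $\g=\mathfrak{sl}_2$ and $q=\sqrt{-1}$. For all but finitely many levels we also obtain a basis of Poincar\'e-Birkhoff-Witt type.
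\end{abstract}

\section{Introduction}
A long-standing problem, going back to Frenkel and Jing \cite{fj}, is to attach quantum vertex algebras to quantum affine algebras. Li's theory of $\phi$-coordinated quasi modules \cite{li} provides a general framework for it. His main theorem states that every quasi $\S_{trig}$-local set $U$ of fields on a vector space $W$ generates a {\em weak} quantum vertex algebra $\<U\>$. In particular, for a complex number $q$, the Drinfeld currents on a highest weight $U_q(\hat\g)$-module $W$ generate a weak quantum vertex algebra $V_W$. What a weak quantum vertex algebra lacks is a Yang-Baxter operator governing its locality. Two tasks were left in \cite{li} for later work: to show that $V_W$ has such an operator, and to find the structure of $V_W$.

The usual source of Yang-Baxter operators is the non-degeneracy criterion of Etingof and Kazhdan (\cite{ek}, \cite{li1}). It applies, for example, to algebras of countable dimension that are irreducible over themselves, which is not known for $V_W$. Subsequent work has mostly taken other routes. Li \cite{li4} worked with algebras over $\C((t))$. For a formal parameter $q=e^\hbar$, quantum vertex algebras have been attached to quantum affine algebras by Ko\v zi\'c \cite{koz}, by Jing, Kong, Li and Tan \cite{jklt2}, and by Kong (\cite{k1}, \cite{k3}). Closest to our setting is the recent paper of Kong \cite{k2} on Lusztig's form at a root of unity. There a quantum vertex algebra is defined by generators and relations, and is mapped to the algebra generated by certain currents on a module. A Yang-Baxter operator need not descend to a quotient, so constructions of this kind do not decide the question for $\<U\>$ itself. We have not found a solution of either task in the literature.

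In this paper we study $\<U\>$ directly. Call $U$ {\em diagonal} if any two of its members commute up to a scalar rational function. Our general result (Theorem \ref{tmain}) is that {\em a diagonal set acting irreducibly on $W$ generates a quantum vertex algebra}. No grading, countability or non-degeneracy is assumed, and irreducibility can be replaced by a weaker condition on each generator. This is sharp in the following sense. There is a diagonal set on $\C^2$, and there is an irreducible $\S_{trig}$-local set on $\C^3$, for which $\<U\>$ has no quantum vertex algebra structure at all.

We next turn to the first task. For each finite-dimensional simple Lie algebra $\g$ we define a finite set $\Sigma_\g$ of roots of unity, and we prove that {\em if $q\notin\Sigma_\g$, then $V_W$ is a quantum vertex algebra for every restricted $U_q(\hat\g)$-module $W$ of every level} (Theorem \ref{tall}). For $q\in\Sigma_\g$ the conclusion still holds if $W$ is irreducible or if the central element $\gamma$ satisfies $\gamma^2\ne1$ (Theorem \ref{taff}). Some exception is unavoidable, since the conclusion fails for a highest weight module at $q=\sqrt{-1}$ (Example \ref{ex1}).

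As for the second task, we show that for $q\notin\Sigma_\g$ and all but finitely many levels, $V_W$ is the same for all nontrivial $W$ and has a basis of ordered monomials (Theorem \ref{tpbw}). We do not determine $V_W$ at the remaining levels. Nor do we classify the failures that occur when $q\in\Sigma_\g$ and $\gamma^2=1$.

Our Yang-Baxter operator is assembled from pseudo-automorphisms, a device from \cite{ek} that is used in similar ways in \cite{li2}, \cite{kl} and \cite{jklt1}. The new point is that the required pseudo-automorphisms exist on $\<U\>$, whatever relations the fields satisfy on $W$. The spanning argument in Section 5 is modeled on the treatment of normal bases in \cite{kl}.

Section 2 recalls what we need from \cite{li}. Section 3 contains the general theorem, and Section 4 applies it to quantum affine algebras. In Section 5 we determine the structure of $V_W$ and deduce Theorem \ref{tall}. Section 6 gives the counterexamples.

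\section{Quantum vertex algebras and quasi $\S_{trig}$-local subsets}
In this section we fix terminology and state the results of \cite{li} that will be used. We work over $\C$. For a nonlocal vertex algebra $(V,Y,{\bf 1})$, put $\D v=v_{-2}{\bf 1}$ and $Y(z)(u\otimes v)=Y(u,z)v$. The following is the standard definition (\cite{ek}, \cite{li1}; cf. \cite{jklt2}, \cite{k3}).

\begin{de}
A {\em quantum vertex algebra} is a nonlocal vertex algebra $V$ with a linear map $\S(x):V\otimes V\to V\otimes V\otimes\C((x))$ such that $\S(x)({\bf 1}\otimes v)={\bf 1}\otimes v$,
\begin{align}
&\S_{12}(x)\S_{13}(x+z)\S_{23}(z)=\S_{23}(z)\S_{13}(x+z)\S_{12}(x),\qquad \S_{21}(-x)\S(x)=1,\label{eyb}\\
&[\D\otimes1,\S(x)]=-\tfrac{d}{dx}\S(x),\label{eshift}\\
&\S(x)(Y(z)\otimes1)=(Y(z)\otimes1)\S_{23}(x)\S_{13}(x+z),\label{ehex}
\end{align}
and such that, whenever $\S(x)(v\otimes u)=\sum_iv_i\otimes u_i\otimes f_i(x)$, there is $k\in\N$ with
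\begin{equation}\label{eloc}
(z_1-z_2)^kY(u,z_1)Y(v,z_2)=(z_1-z_2)^k\sum_if_i(z_2-z_1)Y(v_i,z_2)Y(u_i,z_1).
\end{equation}
A {\em weak quantum vertex algebra} is only required to satisfy, for each pair $u,v$, some relation of the form (\ref{eloc}).
\end{de}

For a vector space $W$ set $\E(W)=\Hom(W,W((x)))$; its elements are called {\em fields}. A subset $U\subset\E(W)$ is {\em quasi $\S_{trig}$-local} if for all $a,b\in U$ there is a relation
\begin{equation}\label{etrig}
p(x_1/x_2)a(x_1)b(x_2)=\sum_i(pf_i)(x_1/x_2)\,u_i(x_2)v_i(x_1)
\end{equation}
with $u_i,v_i\in U$, $f_i\in\C(t)$ and $0\ne p\in\C[t]$. Enlarging $p$ if necessary, we always take the $pf_i$ to be polynomials. We write $\<U\>$ for the algebra $\<U\>_\phi$ of \cite{li} with $\phi(x,z)=xe^z$. Its vacuum vector is $1_W$. For $a,b\in\<U\>$ there is a nonzero $r\in\C[[x_1,x]]$ with $r(x_1,x)a(x_1)b(x)\in\Hom(W,W((x_1,x)))$, and for any such $r$,
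\begin{equation}\label{eY}
(Y(a,z)b)(x)=r(xe^z,x)^{-1}\big(r(x_1,x)a(x_1)b(x)\big)|_{x_1=xe^z}.
\end{equation}

\begin{thm}[{\cite[Theorem 5.4, Proposition 5.3, Lemma 6.7]{li}}]\label{tli}
Let $U$ be quasi $\S_{trig}$-local. Then $\<U\>$ is a weak quantum vertex algebra generated by $U$, and $W$ is a $\phi$-coordinated quasi module for it. Suppose (\ref{etrig}) holds with $a,b,u_i,v_i\in\<U\>$, and let $k$ be the order of the zero of $p$ at $1$. Then $a_nb=0$ for $n\ge k$, and
$$(z_1-z_2)^kY(a,z_1)Y(b,z_2)=(z_1-z_2)^k\sum_i\iota_{z_2,z_1}f_i(e^{z_1-z_2})Y(u_i,z_2)Y(v_i,z_1).$$
If $p=(t-1)p_0$ with $p_0(1)\ne0$ and the $f_i$ are regular at $1$, then
\begin{equation}\label{ezero}
p_0(1)\,a_0b=\Res_{x_1}x^{-1}\Big(p_0(x_1/x)a(x_1)b(x)-\sum_i(p_0f_i)(x_1/x)u_i(x)v_i(x_1)\Big).
\end{equation}
\end{thm}

When $k\le1$, taking a residue in the $\S$-Jacobi identity (\cite[(3.3)]{li}) gives
\begin{multline}\label{ecomm}
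Y(a,z_1)Y(b,z_2)-\sum_i\iota_{z_2,z_1}f_i(e^{z_1-z_2})Y(u_i,z_2)Y(v_i,z_1)\\
=z_1^{-1}\delta(z_2/z_1)Y(a_0b,z_2).
\end{multline}

For a word $\va=(a_1,\dots,a_n)$ in $U$, set
$$T_\va(z)=Y(a_1,z_1)\cdots Y(a_n,z_n){\bf 1}\in\<U\>((z_1))\cdots((z_n)).$$
The coefficients of these series span $\<U\>$. If $T_\va(z)$ is multiplied by a power series in $z_1,\dots,z_n$, each coefficient of the product is a finite sum.

\section{Yang-Baxter operators for diagonal subsets}
In this section we construct a Yang-Baxter operator on the algebra generated by a diagonal set of fields.

\begin{de}
A subset $U\subset\E(W)$ is {\em diagonal} if for all $a,b\in U$ there are nonzero polynomials $p,\tilde p$ such that
\begin{equation}\label{ediag}
p(y/x)a(y)b(x)=\tilde p(y/x)b(x)a(y).
\end{equation}
We put $g_{ab}=\tilde p/p\in\C(t)$ if $a(y)b(x)\ne0$, and $g_{ab}=1$ otherwise.
\end{de}

Since $\Hom(W,W((y))((x)))$ is a vector space over $\C((y))((x))$, nonzero polynomials can be cancelled in it. Hence $a(y)b(x)=0$ if and only if $b(x)a(y)=0$, the function $g_{ab}$ is well defined, and
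\begin{equation}\label{eunit}
g_{ab}(t)g_{ba}(1/t)=1.
\end{equation}
A diagonal set is quasi $\S_{trig}$-local. We fix such a set $U$ and put $V=\<U\>$. Let $\A\subset\End\,W$ be the unital algebra generated by the coefficients of the members of $U$.

\begin{de}
A field $a$ is {\em separating} if, for every vector space $E$ and every polynomial $F(y)\in\Hom(W,E)[y]$, the relation $F(y)a(y)=0$ implies $F=0$.
\end{de}

\begin{lem}\label{lins}
Let $a\in U$ and $F(y)\in\Hom(W,E)[y]$ with $F(y)a(y)=0$. Then $F(y)Za(y)=0$ for all $Z\in\A$. If $W$ is an irreducible $\A$-module, every nonzero $a\in U$ is separating.
\end{lem}

\begin{proof}
For $b\in U$, (\ref{ediag}) gives $\tilde p(y/x)F(y)b(x)a(y)=p(y/x)F(y)a(y)b(x)=0$. Cancelling $\tilde p$ in $\Hom(W,E((x))((y)))$, we get $F(y)Za(y)=0$ for each coefficient $Z$ of $b$. Repeating this with $F(y)Z$ in place of $F(y)$ proves the first assertion.

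Now let $W$ be irreducible and $a(y)u\ne0$ for some $u\in W$. Let $u'$ be the lowest nonzero coefficient of the Laurent series $a(y)u$. If $F\ne0$, let $F_0$ be its lowest nonzero coefficient. Then $F_0Zu'=0$ for all $Z\in\A$. As $\A u'=W$, this is a contradiction.
\end{proof}

\begin{lem}\label{lsub}
Suppose that
$$\sum_if_i(y,x_1,x)\,c_i(y)u_i(x_1)v_i(x)=\sum_jh_j(y,x_1,x)\,u'_j(x_1)v'_j(x)c'_j(y),$$
where the sums are finite, all fields lie in $V$, and $f_i,h_j$ are Laurent polynomials. Then
$$\sum_if_i(y,xe^z,x)\,c_i(y)(Y(u_i,z)v_i)(x)=\sum_jh_j(y,xe^z,x)\,(Y(u'_j,z)v'_j)(x)c'_j(y).$$
\end{lem}

\begin{proof}
Choose one series $r$ for which (\ref{eY}) holds for all the pairs $(u_i,v_i)$ and $(u'_j,v'_j)$. Take the coefficient of a power of $y$ in the given relation and multiply it by $r(x_1,x)$. Every term then lies in $\Hom(W,W((x_1,x)))$. Substitute $x_1=xe^z$ and divide by $r(xe^z,x)$ in $\E(W)((z))$.
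\end{proof}

Regard $\M=(\End\,W)[[x^{\pm1},y^{\pm1}]]$ as a $\C[t^{\pm1}]$-module with $t=y/x$. We write $\equiv$ for equality in $\C(t)\otimes_{\C[t^{\pm1}]}\M$. For example, $a(y)b(x)\equiv g_{ab}(t)b(x)a(y)$ for $a,b\in U$. Put $V_t=\C(t)\otimes V$. An expression such as $f(te^z)$, with $f\in\C(t)$, is always expanded in $\C(t)[[z]]$.

\begin{prop}\label{psigma}
Let $a\in U$ be separating. For each $v\in V$ there is a unique element $\sigma_a(t)v\in V_t$ such that
\begin{equation}\label{esig}
a(y)v(x)\equiv(\sigma_a(t)v)(x)\,a(y).
\end{equation}
The $\C(t)$-linear extension of $\sigma_a(t)$ to $V_t$ is invertible, and
\begin{align}
\sigma_a(t)Y(u,z)v&=Y(\sigma_a(te^{-z})u,z)\sigma_a(t)v,\label{epseudo}\\
\sigma_a(t)T_\vb(w)&=\prod_lg_{ab_l}(te^{-w_l})\,T_\vb(w)\label{eeigen}
\end{align}
for $u,v\in V$ and every word $\vb=(b_1,\dots,b_s)$ in $U$.
\end{prop}

\begin{proof}
Suppose $\xi(x)a(y)\equiv0$ with $\xi\in V_t$. After multiplying $\xi$ by a nonzero polynomial, we have $\xi=\sum_{j\ge0}t^j\otimes v_j$ and $\sum_jy^jx^{-j}v_j(x)a(y)=0$ in $\M$. As $a$ is separating, taking $E=W((x))$ gives $v_j=0$ for all $j$. This proves uniqueness.

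The vectors $v$ for which $\sigma_a(t)v$ exists form a subspace $V'$. It contains ${\bf 1}$ and $U$, with $\sigma_a(t)b=g_{ab}(t)b$ for $b\in U$. Let $u,v\in V'$. Then we have relations in $\M$
$$p_1(t)a(y)u(x)=\sum_if_i(t)u_i(x)a(y),\qquad p_2(t)a(y)v(x)=\sum_jh_j(t)v_j(x)a(y),$$
where $p_1,p_2\ne0$ and $f_i,h_j$ are polynomials. Hence
$$p_1(y/x_1)p_2(y/x)\,a(y)u(x_1)v(x)=\sum_{i,j}f_i(y/x_1)h_j(y/x)\,u_i(x_1)v_j(x)a(y).$$
Apply Lemma \ref{lsub} and divide by the unit $p_1(te^{-z})p_2(t)$ of $\C(t)[[z]]$. We find that the coefficients of $Y(u,z)v$ lie in $V'$ and that (\ref{epseudo}) holds. So $V'=V$, and (\ref{eeigen}) follows by induction on $s$.

Fix $\vb$, and bound the exponents of $w_1,\dots,w_s$ from above. The corresponding coefficients of $T_\vb(w)$ span a finite-dimensional $\C(t)$-subspace of $V_t$. The product in (\ref{eeigen}) is a unit in $\C(t)[[w]]$, so $\sigma_a(t)$ maps this subspace onto itself. Every element of $V_t$ lies in a finite sum of such subspaces. Therefore $\sigma_a(t)$ is bijective.
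\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{tmain}
Let $U\subset\E(W)$ be diagonal. Assume that every nonzero member of $U$ is separating, which is the case if $W$ is an irreducible $\A$-module. Then $\<U\>$ is a quantum vertex algebra, with
$$\S(x)(b\otimes a)=b\otimes a\otimes g_{ab}(e^{-x})\qquad\mbox{for }a,b\in U.$$
\end{thm}

\begin{proof}
We may assume $0\notin U$. We claim that there is a linear map $\hat\S(t):V\otimes V\to V\otimes V\otimes\C(t)$ such that
\begin{equation}\label{eS}
\hat\S(t)\big(T_\vb(w)\otimes T_\va(z)\big)=\prod_{k,l}g_{a_kb_l}(te^{z_k-w_l})\;T_\vb(w)\otimes T_\va(z)
\end{equation}
for all words $\va=(a_1,\dots,a_n)$ and $\vb=(b_1,\dots,b_s)$. By (\ref{eeigen}) and (\ref{eunit}), the right-hand side is equal to each of
\begin{align}
&\sigma_{a_1}(te^{z_1})\cdots\sigma_{a_n}(te^{z_n})T_\vb(w)\otimes T_\va(z),\label{eS1}\\
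&T_\vb(w)\otimes\sigma_{b_1}(t^{-1}e^{w_1})^{-1}\cdots\sigma_{b_s}(t^{-1}e^{w_s})^{-1}T_\va(z).\label{eS2}
\end{align}
Formula (\ref{eS}) assigns a value to each pair of spanning vectors. By (\ref{eS1}), the assignment respects every linear relation among the spanning vectors in the first factor. By (\ref{eS2}), the same holds in the second factor. This proves the claim.

Set $\S(x)=\hat\S(e^{-x})$. Taking $\vb$ empty gives $\S(x)({\bf 1}\otimes v)={\bf 1}\otimes v$. On a tensor product of three series $T_\va$, each operator in the Yang-Baxter equation acts as multiplication by a scalar series, so the equation holds. Unitarity follows from (\ref{eunit}). The shift condition (\ref{eshift}) follows from $\D T_\vb(w)=\sum_l\partial_{w_l}T_\vb(w)$, because the scalar in (\ref{eS}) depends on $x$ and $w$ only through the sums $x+w_l$. The hexagon identity (\ref{ehex}), applied to $u\otimes v\otimes T_\va$, follows from (\ref{eS1}) and (\ref{epseudo}).

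It remains to prove (\ref{eloc}). By Theorem \ref{tli} it suffices to show that
\begin{equation}\label{eW}
u(y)v(x)\equiv\sum_jf_j(t)v_j(x)u_j(y)\quad\mbox{whenever}\quad\hat\S(t)(v\otimes u)=\sum_jv_j\otimes u_j\otimes f_j(t).
\end{equation}
This is clear for $u={\bf 1}$. Assume it for $u$, and let $a\in U$. Clear denominators in (\ref{eW}) and multiply on the left by $a(y_1)$. Move $a(y_1)$ past each $v_j(x)$ by (\ref{esig}), again clearing denominators. Lemma \ref{lsub}, with the roles of $x$ and $y$ exchanged, now gives
$$(Y(a,z)u)(y)\,v(x)\equiv\sum_jf_j(t)\,(\sigma_a(te^z)v_j)(x)\,(Y(a,z)u_j)(y).$$
On the other hand, by (\ref{eS1}),
$$\hat\S(t)(v\otimes Y(a,z)u)=\sum_jf_j(t)\,\sigma_a(te^z)v_j\otimes Y(a,z)u_j.$$
Thus (\ref{eW}) holds for all coefficients of $Y(a,z)u$, and by induction for all $u\in V$.
\end{proof}

\section{Quantum vertex algebras associated with quantum affine algebras}
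In this section we verify the hypothesis of Theorem \ref{tmain} for Drinfeld currents on modules that need not be irreducible.

Let $\g$ be a finite-dimensional simple Lie algebra with symmetrized Cartan matrix $(b_{ij})=(d_ia_{ij})$. Let $q\in\C^\times$ with $q^{2d_i}\ne1$ for all $i$, and put
$$g_{ij}(s)=\frac{q^{b_{ij}}s-1}{s-q^{b_{ij}}},$$
expanded at $s=0$. The Drinfeld realization of $U_q(\hat\g)$ (\cite{dr}, \cite{fj}) has currents $X_i^\pm(x)$ and
$$\Phi_i(x)=K_i^{-1}+O(x),\qquad\Psi_i(x)=K_i+O(x^{-1}),$$
and a central element $\gamma^{1/2}$. A module $W$ is {\em restricted of level $\kappa$} if $\gamma^{1/2}$ acts as the scalar $\kappa\in\C^\times$ and all $X_i^\pm(x)$ and $\Psi_i(x)^{\pm1}$ lie in $\E(W)$. Highest weight modules are restricted. We write $\gamma=\kappa^2$.

On such a module the $\Phi_i$ commute with each other, as do the $\Psi_i$, and
\begin{align}
&\Phi_i(z)\Psi_j(w)=g_{ij}(\gamma^{-1}z/w)g_{ij}(\gamma z/w)^{-1}\Psi_j(w)\Phi_i(z),\label{r1}\\
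&\Phi_i(z)X_j^\pm(w)=g_{ij}(\kappa^{\mp1}z/w)^{\pm1}X_j^\pm(w)\Phi_i(z),\label{r2}\\
&\Psi_i(z)X_j^\pm(w)=g_{ij}(\kappa^{\mp1}w/z)^{\mp1}X_j^\pm(w)\Psi_i(z),\label{r3}\\
&(z-q^{\pm b_{ij}}w)X_i^\pm(z)X_j^\pm(w)=(q^{\pm b_{ij}}z-w)X_j^\pm(w)X_i^\pm(z),\label{r4}\\
&[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{q^{d_i}-q^{-d_i}}\Big(\delta\Big(\frac z{\gamma w}\Big)\Psi_i(\kappa w)-\delta\Big(\frac{\gamma z}w\Big)\Phi_i(\kappa z)\Big).\label{r5}
\end{align}
Of the Serre relations we need only that $[X_i^\pm(z),X_j^\pm(w)]=0$ when $b_{ij}=0$.

Let $U_W$ be the set of all the fields $X_i^\pm(x)$, $\Phi_i(x)$, $\Psi_i(x)$. For a subgroup $\Gamma\subset\C^\times$ put
$$V_W=\<U_W\>,\qquad V_W^\Gamma=\<\,a(cx)\mid a\in U_W,\ c\in\Gamma\,\>.$$
Both generating sets are diagonal, and $\A$ is the image of $U_q(\hat\g)$ in $\End\,W$. Let $J\subset\A$ be the ideal generated by the coefficients of all the $X_i^\pm$. We call $W$ {\em nontrivial} if $J\ne0$.

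\begin{lem}\label{lJ}
Assume $q^{2b_{ij}}\ne1$ whenever $b_{ij}\ne0$. Then $J=J^2$, and for each $i$ the coefficients of $X_i^+$ generate $J$. Moreover $J$ contains the coefficients of $x^n$, $n\ne0$, in $\Phi_i(x)$ and $\Psi_i(x)$.
\end{lem}

\begin{proof}
Let $J_i$ be the ideal generated by the coefficients of $X_i^+$. By (\ref{r5}) it contains the stated coefficients of $\Phi_i$ and $\Psi_i$. If $b_{ij}\ne0$, then $g'_{ij}(0)\ne0$. The coefficient of $z$ in (\ref{r2}) then shows that all coefficients of $X_j^\pm$ lie in $J_iJ+JJ_i$. Taking $j=i$ gives $J=J^2$. Since the Dynkin diagram is connected, we also get $J_i=J$.
\end{proof}

\begin{thm}\label{taff}
Let $W$ be a restricted module of level $\kappa$. Then $V_W^\Gamma$ is a quantum vertex algebra for every $\Gamma$ in each of the following cases:

(i) $W$ is irreducible;

(ii) $\gamma^2\ne1$;

(iii) $JW=W$, and $q^{2b_{ij}}\ne1$ whenever $b_{ij}\ne0$.
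\end{thm}

\begin{proof}
Case (i) is contained in Theorem \ref{tmain}. Being separating is unaffected by $x\mapsto cx$. The fields $\Phi_i$ and $\Psi_i$ are separating, since they are invertible power series in $x$ and $x^{-1}$. So it suffices to treat the $X_i^\pm$. Fix $i$ and a vector space $E$. For a field $a$, put
$$N(a)=\{F\in\Hom(W,E)[y]\mid F(y)Za(y)=0\mbox{ for all }Z\in\A\}.$$
By Lemma \ref{lins} we must show that $N(X_i^\pm)=0$.

Assume (ii), and let $F\in N(X_i^+)$. Then $F(y)[X_i^+(y),X_i^-(w)]=0$. Multiply by $y-\gamma w$ and use (\ref{r5}). The first delta function disappears, and we get
$$(1-\gamma^2)\,yF(y)\Phi_i(\kappa y)\delta(\gamma y/w)=0.$$
Hence $F=0$. The argument for $X_i^-$ is the same.

Now assume (iii). By (ii) we may take $\gamma^2=1$. Put $b=b_{ii}$, $g=g_{ii}$ and
$$a^+(y)=X_i^+(\gamma y),\qquad a^-(y)=X_i^-(y),\qquad c(y)=\Psi_i(\kappa y)-\Phi_i(\kappa^{-1}y).$$
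Then $[a^+(y),a^-(w)]$ is a nonzero multiple of $\delta(y/w)c(y)$. Thus $N(a^\pm)\subset N(c)$.

Conversely, let $F\in N(c)$ and $Z\in\A$. Set
$$P(y,w)=F(y)Za^\pm(w)\Psi_i(\kappa y)=F(y)Za^\pm(w)\Phi_i(\kappa^{-1}y).$$
The two expressions show that $P$ involves only finitely many powers of $y$. Since $F(y)Zc(y)a^\pm(w)=0$, relations (\ref{r2}) and (\ref{r3}) give
$$\big(g(w/y)^{\mp1}-g(y/w)^{\pm1}\big)P(y,w)=0.$$
The two series in parentheses are the two expansions of one rational function. As $q^{2b}\ne1$, it has a simple pole at $w=q^{\mp b}y$, so their difference is a nonzero multiple of $\delta(q^{\pm b}w/y)$. Use the first expression for $P$ and multiply on the right by $\Psi_i(\kappa y)^{-1}$. This is permitted because $\Psi_i(\kappa y)^{-1}u$ is a polynomial in $y^{-1}$ for each $u\in W$. We obtain $F(q^{\pm b}y)\in N(a^\pm)$. Hence $N(c)$ is stable under both substitutions $y\mapsto q^{\pm b}y$, and
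$$N(c)=N(a^+)=N(a^-).$$

We show next that this space is stable under $d/dy$. Let $F$ belong to it, and put $\tilde F(y,w)=(F(y)-F(w))/(y-w)$. Both $F(y)Z$ and $F(w)Z$ annihilate $a^+(y)a^-(w)$. Cancelling $y-w$ gives $\tilde F(y,w)Za^+(y)a^-(w)=0$. Likewise $\tilde F(y,w)Za^-(w)a^+(y)=0$. Subtracting, we find $F'(y)Zc(y)=0$, as required.

The space is also stable under multiplication by $y$, so it contains every coefficient $F_j$ of $F$. By Lemma \ref{lJ}, $F_jJW=0$. Since $JW=W$, we conclude that $F=0$.
\end{proof}

\section{The structure of $V_W$}
In this section we find a basis of $V_W$, and we use it to remove the hypotheses of Theorem \ref{taff} when $\Gamma=\{1\}$.

Put $\Delta(s)=\det(s^{b_{ij}}-s^{-b_{ij}})$. This Laurent polynomial is nonzero, as one sees by expanding at $s=1$ and using $\det(b_{ij})\ne0$.

\begin{de}
Let $\Sigma_\g$ be the finite set of roots of unity $q$ such that $\Delta(q)\Delta(q^2)\Delta(q^3)=0$, or $q^{4b_{ij}}=1$ for some $b_{ij}\ne0$. A level $\kappa$ is {\em non-resonant} if $\kappa^n\ne q^{b_{ij}}$ whenever $|n|\le4$ and $b_{ij}\ne0$.
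\end{de}

For $\g=\mathfrak{sl}_2$, the set $\Sigma_\g$ consists of the $q$ with $q^8=1$ or $q^{12}=1$. Throughout this section $q\notin\Sigma_\g$. Then only finitely many levels are resonant, and no level with $\gamma^2=1$ is resonant. Let $C$ be the set $\{1,\kappa,\kappa^{-1}\}$, and let $D=x\,d/dx$.

\begin{lem}\label{lexp}
Let $\lambda_{icm}$ ($c\in C$, $m\in\N$) be finitely many complex numbers such that
$$\sum_i(q^{kb_{ij}}-q^{-kb_{ij}})\sum_{c,m}\lambda_{icm}c^kk^m=0\qquad\mbox{for all $j$ and all }k\ge1.$$
Then all $\lambda_{icm}$ vanish.
\end{lem}

\begin{proof}
The inner sums vanish whenever $\Delta(q^k)\ne0$. If $q$ is not a root of unity, this covers all large $k$, and the functions $k\mapsto c^kk^m$ are linearly independent on that range. If $q$ has order $N$, it covers $k=k_0+Nl$ for $k_0=1,2,3$ and $l\in\N$. Regarding the inner sums as functions of $l$, we get $\sum_{c:\,c^N=\omega}\lambda_{icm}c^{k_0}=0$ for all $i,m,\omega$ and $k_0=1,2,3$. Since $|C|\le3$, a Vandermonde determinant finishes the proof.
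\end{proof}

We first treat the Cartan currents.

\begin{prop}\label{pcartan}
Let $W$ be a nontrivial restricted module. Consider the commutative monomials in the fields $D^m\Phi_i(cx)$ and $D^m\Psi_i(cx)$, $c\in C$, each written with its $\Phi$-factors on the left. These elements of $\E(W)$ are linearly independent.
\end{prop}

\begin{proof}
Suppose $\sum_M\lambda_MM=0$ is a nontrivial relation. Let $m_0$ bound the orders $m$ occurring in it, and let $n$ be the number of triples $(i,c,m)$ with $m\le m_0$. Replace $W$ by its quotient by the submodule $\{u\mid Ju=0\}$. Since $J=J^2$, we then have $W\ne0$, and $Ju\ne0$ for all $u\ne0$.

Take $u\ne0$, and let $R$ be the commutative algebra of operators on the span of the images of $u$ under the $K_i^{\pm1}$ and the coefficients of the $\Psi_i$, generated by these operators. As $W$ is restricted, $\Psi_i(x)$ and $\Psi_i(x)^{-1}$ are mutually inverse elements of $R[x^{-1}]$. Their nonconstant coefficients are therefore nilpotent and finite in number. So there is $u_0\ne0$ with $\Psi_i(x)u_0=K_iu_0$ for all $i$.

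By Lemma \ref{lJ}, for every nonzero vector and every $j$, some product of coefficients that includes a coefficient of $X_j^+$ does not kill that vector. Iterating, we find products
$$A(y)=a_1(y_1)\cdots a_r(y_r),\qquad B(y')=b_1(y'_1)\cdots b_s(y'_s)$$
of members of $U_W$ such that $A(y)B(y')u_0\ne0$, and each $X_j^+$ occurs at least $n$ times in each of them. By (\ref{r1})--(\ref{r3}),
$$A(y)\Phi_i(x)=G_i(x,y)\Phi_i(x)A(y),\qquad\Psi_i(x)B(y')=H_i(x,y')B(y')\Psi_i(x).$$
Here $G_i$ is a product of nonzero rational functions of the $x/y_k$, and $H_i$ is a product of nonzero rational functions of the $y'_k/x$.

We claim that the $2n$ functions $D^mG_i(cx,y)$ and $D^mH_i(cx,y')$ are algebraically independent. Put $x=1$. The two families then depend on disjoint sets of variables, so we may treat them separately. Consider the Jacobian matrix of the $n$ functions $D^m\log G_i(cx,y)$ with respect to the $\log y_l$. We have
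$$\log g_{ij}(s)={\rm const}-\sum_{k\ge1}(q^{kb_{ij}}-q^{-kb_{ij}})s^k/k.$$
So a factor $X_j^+(y_l)$ of $A$ contributes a column $\theta_j(y_l)$, whose $(i,c,m)$-entry is the rational function with expansion
$$-\sum_{k\ge1}(q^{kb_{ij}}-q^{-kb_{ij}})c^kk^m(\kappa y_l)^{-k}.$$
By Lemma \ref{lexp}, no nonzero linear form kills all values of all the $\theta_j$. Hence $n$ of these values are linearly independent. Since each $X_j^+$ occurs at least $n$ times, the Jacobian matrix has generic rank $n$. The jets of $G_i$ and of $\log G_i$ determine each other by a triangular change of variables, so the $D^mG_i(cx,y)$ are algebraically independent. The same argument applies to the $H_i$, because $C=C^{-1}$. This proves the claim.

Now consider the identity
$$A(y)\Big(\sum_M\lambda_MM\Big)B(y')u_0=0.$$
Move the $\Phi$-factors to the far left and the $\Psi$-factors to the far right, where they act as the $K_i$. By (\ref{ediag}) there is a nonzero homogeneous polynomial $p$ with $p(y,y')A(y)B(y')u_0\in W((y,y'))$. Let $w_0\ne0$ be the component of lowest total degree of this series; it is a Laurent polynomial with coefficients in $W$.

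Multiply the identity by $p$ and by a homogeneous common denominator of the rational functions in it, and take the component of lowest total degree in $(x,y,y')$. The $G_i$ and $H_i$ are homogeneous of degree zero. So the effect is to replace $\Phi_i(cx)$ by $K_i^{-1}$ and $pA(y)B(y')u_0$ by $w_0$. The $K_i$ commute with $A(y)B(y')$ up to nonzero scalars. We therefore obtain
$$\sum_M\lambda_M\,M[G,H]\,k_Mw_0=0\qquad\mbox{in }\C(x,y,y')\otimes W.$$
Here $M[G,H]$ is $M$ with $\Phi_i,\Psi_i$ replaced by $G_i,H_i$, and $k_M$ is a nonzero multiple of a Laurent monomial in the $K_i$.

The coefficients of $w_0$ generate a nonzero finitely generated module over the Laurent polynomial ring in the $K_i$. This module has a one-dimensional quotient, in which the image of $w_0$ is nonzero and each $k_M$ acts as a nonzero scalar. Passing to that quotient gives a nontrivial linear relation among the $M[G,H]$. This contradicts the claim.
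\end{proof}

Assume now that $\kappa$ is non-resonant. We work in $V_W^\Gamma$, with $\Gamma$ generated by $\kappa$, and use the alphabet
$$\L=\{X_i^\pm(x)\}\cup\{\Phi_i(cx),\Psi_i(cx)\mid c\in C\}.$$
For an {\em $X$-letter} $a=X_i^\pm(x)$, define $a^*=X_i^\mp(\gamma^{\mp1}x)$. When $\gamma=1$, this is again a letter.

\begin{lem}\label{lletters}
Let $a$ be a letter, and let $b$ be a letter or the field $e^*$ for an $X$-letter $e$. Then
$$Y(b,z)Y(a,w)=h_{ba}(z-w)Y(a,w)Y(b,z)+z^{-1}\delta(w/z)Y(b_0a,w),$$
where $h_{ba}$ is a unit in $\C[[z]]$. For an $X$-letter $a$ we have $h_{aa}(0)=-1$. Furthermore $b_0a=0$, unless $a=X_i^\pm(x)$ and $b=a^*$, in which case $b_0a$ is a nonzero multiple of
\begin{equation}\label{econtr}
\Psi_i(\kappa^{\mp1}x)-\delta_{\gamma^2,1}\Phi_i(\kappa^{\pm1}x).
\end{equation}
\end{lem}

\begin{proof}
Every pair other than one of the form $\{X_i^+,X_i^-\}$ either commutes or satisfies one of (\ref{r1})--(\ref{r4}). In the latter case we get a relation (\ref{ediag}) in which all zeros of $p$ and $\tilde p$ have the form $\kappa^nq^{\pm b_{ij}}$, with $|n|\le4$ and $b_{ij}\ne0$. None of these equals $1$, so (\ref{ecomm}) applies with $k=0$. For $a=b=X_i^\pm$, relation (\ref{r4}) gives $h_{aa}(0)=-1$.

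For a pair $\{X_i^+,X_i^-\}$, relation (\ref{r5}) gives (\ref{ediag}) with $p=\tilde p$, where $p$ has simple zeros on the supports of the delta functions and no other zeros. We have $p(1)=0$ exactly when $b=a^*$. In that case (\ref{ezero}) gives (\ref{econtr}).
\end{proof}

A {\em symbol} is a pair $a^{(m)}$ with $a\in\L$ and $m\in\N$. The {\em monomial} $a_1^{(m_1)}\cdots a_n^{(m_n)}$ stands for the coefficient of $z_1^{m_1}\cdots z_n^{m_n}$ in $T_\va(z)$. Its {\em degree} is $(N,d)$, where $N$ is the number of $X$-letters and $d=\sum_km_k$. Degrees are compared lexicographically.

Fix a total order on the symbols in which the $\Phi$-symbols come first and the $\Psi$-symbols come last. A monomial is {\em ordered} if its symbols are weakly increasing and no $X$-symbol is repeated.

\begin{lem}\label{lspan}
The ordered monomials span the subalgebra generated by $\L$. Modulo ordered monomials of smaller degree, a monomial is zero if it has a repeated $X$-symbol, and is otherwise a nonzero multiple of its ordered rearrangement.
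\end{lem}

\begin{proof}
Let $F_N$ be the span of the coefficients of the $T_\va(z)$ with at most $N$ $X$-letters, and let $F_{-1}=0$. Take a word $\va$ with exactly $N$ $X$-letters, and compute modulo $F_{N-1}$. By Lemma \ref{lletters}, interchanging two adjacent factors of $T_\va(z)$ multiplies it by a unit power series. Moving the $k$-th factor to the right end shows that no negative power of $z_k$ occurs. By induction, $F_N$ is spanned by monomials with at most $N$ $X$-letters.

Comparing coefficients, we see that interchanging adjacent symbols multiplies a monomial by $h_{ba}(0)$, modulo monomials of smaller degree. This scalar is $-1$ for two equal $X$-symbols. Induction on the degree completes the proof.
\end{proof}

\begin{thm}\label{tpbw}
Let $q\notin\Sigma_\g$, let $\kappa$ be non-resonant, and let $W$ be a nontrivial restricted module of level $\kappa$. Then the ordered monomials in $\L$ are linearly independent. Up to an isomorphism matching the generators, $V_W$ does not depend on $W$. If $\kappa\ne-1$, the ordered monomials in the letters $X_i^\pm(x)$, $\Phi_i(x)$, $\Psi_i(x)$ form a basis of $V_W$.
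\end{thm}

\begin{proof}
Suppose there is a nontrivial relation among ordered monomials. Let $(N,d)$ be the largest degree occurring in it, and choose the relation with $N$ minimal. By (\ref{eY}), an ordered monomial with no $X$-letter is a product of fields $D^m\Phi_i(cx)/m!$ and $D^m\Psi_i(cx)/m!$, with the $\Phi$-factors on the left. So $N>0$ by Proposition \ref{pcartan}.

Choose an $X$-letter $a$ occurring in a term of degree $(N,d)$. Let $m$ be maximal such that $a^{(m)}$ occurs in such a term, and put $b=a^*$. In $Y(b,z)T_\va(z_1,\dots,z_n)$, move $Y(b,z)$ to the right by Lemma \ref{lletters}, and apply $\Res_zz^m$. Since $Y(b,z){\bf 1}$ has no negative powers of $z$, we get
$$b_mT_\va=\sum_{k:\,a_k=a}z_k^m\prod_{l<k}h_{ba_l}(z_k-z_l)\;T_{(a_1,\dots,a_{k-1},\,b_0a,\,a_{k+1},\dots,a_n)}.$$
Apply $b_m$ to the relation, and rewrite the result in ordered monomials by Lemma \ref{lspan}. All its terms have degree at most $(N-1,d-m)$. The terms of exactly this degree arise from the monomials of degree $(N,d)$ that contain $a^{(m)}$. They are obtained by replacing $a^{(m)}$ with a letter of (\ref{econtr}), taken with exponent $0$, and reordering. Each such replacement has a nonzero coefficient.

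Let $\psi$ be the $\Psi$-letter in (\ref{econtr}). Among the terms of degree $(N,d)$ containing $a^{(m)}$, take one with the largest number of factors $\psi^{(0)}$. The monomial obtained from it by replacing $a^{(m)}$ with $\psi^{(0)}$ arises in no other way. So the new relation is nontrivial, contrary to the minimality of $N$. This proves independence.

Let $W'$ be another nontrivial restricted module of level $\kappa$. Restriction of fields to $W$ defines a homomorphism between the algebras generated by $\L$ on $W\oplus W'$ and on $W$. It sends a spanning set to a basis, so it is an isomorphism. Hence $V_W\cong V_{W\oplus W'}\cong V_{W'}$.

Finally let $\kappa\ne-1$. For $a,b\in U_W$ the element $b_0a$ vanishes unless $\kappa=1$, and in that case it lies in the span of $U_W$. So the proof of Lemma \ref{lspan} applies to the alphabet $U_W$.
\end{proof}

\begin{rem}
The condition on the level cannot simply be omitted. In the level one modules of \cite{fj}, where $\gamma=q$, and for $a_{ij}=-1$, the product $X_i^+(x_1)X_j^-(x_2)$ is $x_1-x_2$ times an element of $\Hom(W,W((x_1,x_2)))$. So the monomial $(X_i^+)^{(0)}(X_j^-)^{(0)}$ vanishes there.
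\end{rem}

We now obtain the statement announced in \cite{li}, for all restricted modules.

\begin{thm}\label{tall}
Let $q\notin\Sigma_\g$; for instance, let $q$ be any nonzero complex number that is not a root of unity. Then for every restricted $U_q(\hat\g)$-module $W$, of any level, $V_W$ is a quantum vertex algebra having $W$ as a $\phi$-coordinated quasi module.
\end{thm}

\begin{proof}
By Theorem \ref{taff} we may assume $\gamma^2=1$, so that the level is non-resonant. If $J=0$, then Lemma \ref{lJ} shows that $V_W$ is generated by the commuting constant fields $K_i^{\pm1}$. It is then a commutative vertex algebra, and we take $\S(x)=1$.

If $J\ne0$, the submodule $W'=JW$ satisfies $JW'=W'\ne0$. Thus $V_{W'}$ is a quantum vertex algebra by Theorem \ref{taff}(iii), and $V_W\cong V_{W'}$ by Theorem \ref{tpbw}.
\end{proof}

\section{Weak quantum vertex algebras with no Yang-Baxter operator}
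In this section we show that the word ``weak'' cannot be removed from Theorem \ref{tli} in general. We use the nonlocal vertex algebra attached to an associative algebra $A$ with a derivation $D$, in which $Y(u,z)v=(e^{zD}u)v$ and $\D=D$.

Assume that $A=B\oplus M$ as a $\C[D]$-module, where $M$ is free of finite rank and $B$ has a basis $1,K$ with $K^2=1$ and $DK=0$. For signs $\epsilon,\eta$, let $r_{\epsilon\eta}$ be the $\C[D]$-rank of
$$A_{\epsilon\eta}=\{v\in A\mid Kv=\epsilon v,\ vK=\eta v\}.$$

\begin{prop}\label{prank}
If $A$ admits a quantum vertex algebra structure, then $r_{+-}=r_{-+}$ and $r_{+-}(r_{++}-r_{--})=0$.
\end{prop}

\begin{proof}
Let $\S=\S(x)$ be such a structure. By (\ref{eshift}) and unitarity, $\S^{\pm1}$ commute with
$$\partial_1=D\otimes1+\tfrac d{dx},\qquad\partial_2=1\otimes D-\tfrac d{dx}.$$
Let $\mu$ be the product of $A$. From (\ref{ehex}) at $z=0$ and from unitarity we get
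\begin{equation}\label{ehex2}
\S(\mu\otimes1)=(\mu\otimes1)\S_{23}\S_{13},\qquad\S(1\otimes\mu)=(1\otimes\mu)\S_{12}\S_{13}.
\end{equation}

Since $M$ is free, the kernel of $\partial_1$ on $A\otimes A\otimes\C((x))$ is $B\otimes A$. So $\S$ restricts to a bijection of $B\otimes A$ which fixes $1\otimes A$ pointwise. Write
$$\S(K\otimes u)=K\otimes\alpha(u)+1\otimes\beta(u).$$
Then $\alpha$ is bijective and commutes with $D$. The second identity in (\ref{ehex2}) shows that $\alpha$ is multiplicative. The first, applied to $K\otimes K\otimes u$, gives $\alpha\beta+\beta\alpha=0$. Locality (\ref{eloc}) gives $uK=K\alpha(u)+\beta(u)$.

The automorphism $\alpha$ preserves $\ker D=B$, so $\alpha(K)=\pm K$. If $\alpha(K)=-K$, then $r_{\epsilon\eta}=r_{-\epsilon,-\eta}$, and we are done.

Suppose $\alpha(K)=K$, and let $L$ and $R$ denote left and right multiplication by $K$. Then $\beta=R-L\alpha$ commutes with $\alpha$. Hence $\beta=0$ and $\alpha=LR$. By unitarity, $\S(u\otimes K)=\alpha(u)\otimes K$. Now (\ref{ehex2}) yields
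$$\S(L\otimes\alpha)=(L\otimes1)\S,\qquad\S(R\otimes1)=(R\otimes\alpha)\S,\qquad\S(1\otimes L)=(\alpha\otimes L)\S.$$
So $\S$ maps each joint eigenspace of $(L\otimes\alpha,R\otimes1,1\otimes L)$ onto the joint eigenspace of $(L\otimes1,R\otimes\alpha,\alpha\otimes L)$ with the same eigenvalues. For the eigenvalues $(+,+,-)$ and $(-,+,+)$ we obtain, after tensoring with $\C((x))$, isomorphisms
\begin{align*}
(A_{++}\otimes A_{--})\oplus(A_{-+}\otimes A_{-+})&\cong(A_{++}\otimes A_{--})\oplus(A_{+-}\otimes A_{+-}),\\
(A_{++}\otimes A_{+-})\oplus(A_{-+}\otimes A_{++})&\cong(A_{-+}\otimes A_{--})\oplus(A_{--}\otimes A_{+-}).
\end{align*}
These are isomorphisms of modules over the Ore domain $\C((x))[\partial_1,\partial_2]$. Over this ring $A_{\epsilon\eta}\otimes A_{\epsilon'\eta'}\otimes\C((x))$ has rank $r_{\epsilon\eta}r_{\epsilon'\eta'}$. Comparing ranks gives $r_{-+}^2=r_{+-}^2$ and $(r_{++}-r_{--})(r_{+-}+r_{-+})=0$, as required.
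\end{proof}

In the following examples $U\subset(\End\,W)[[x]]$. By (\ref{eY}), $\<U\>$ is then the differential algebra generated by $U$, with $D=x\,d/dx$.

\begin{example}\label{ex1}
Let $W$ have a basis $v,w_0,w_1,\dots$, and define
$$Kv=v,\qquad Kw_n=-w_n,\qquad X(x)v=\sum_{n\ge0}w_nx^n,\qquad X(x)w_n=0.$$
Then $KX=-X$, $XK=X$ and $X(x_1)X(x_2)=0$. So $U=\{K,X\}$ is diagonal, and $\<U\>=\C1\oplus\C K\oplus\C[D]X$. Here $r_{-+}=1$ and $r_{+-}=0$. By Proposition \ref{prank}, $\<U\>$ is not a quantum vertex algebra. The same computation applies on $\C^2$, with $K={\rm diag}(1,-1)$ and $X=(1-x)^{-1}E_{21}$.

Now take $\g=\mathfrak{sl}_2$, $q=\sqrt{-1}$ and $\kappa=1$, so that $g_{11}=-1$. The fields
$$X^+=0,\qquad X^-=X,\qquad\Phi=\Psi=K$$
satisfy (\ref{r1})--(\ref{r5}). They make $W$ a highest weight module for the Drinfeld presentation, with highest weight vector $v$. Since $V_W=\<U\>$, the conclusion of Theorem \ref{tall} fails for this value of $q$.
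\end{example}

\begin{example}
Let $W=\C^3$, $K={\rm diag}(1,-1,-1)$ and $f(x)=(1-x)^{-1}$. Let $U$ consist of $K$ and the nine fields $f(x)E_{ij}$. The field $K$ commutes with each $f(x)E_{ij}$ up to sign, and
$$f(x_1)E_{ij}\cdot f(x_2)E_{kl}=f(x_2)E_{ij}\cdot f(x_1)E_{kl}.$$
So (\ref{etrig}) holds with $p=1$. Clearly $W$ is irreducible.

Since $Df^n=n(f^{n+1}-f^n)$, the space $f\C[f]$ is a free $\C[D]$-module of rank one, and
$$\<U\>=\C1\oplus\C K\oplus\big(f\C[f]\otimes\End\,\C^3\big).$$
Thus $(r_{++},r_{+-},r_{-+},r_{--})=(1,2,2,4)$. By Proposition \ref{prank}, $\<U\>$ is not a quantum vertex algebra. So the hypothesis that $U$ is diagonal cannot be dropped from Theorem \ref{tmain}, even for irreducible $W$.
\end{example}

\end{document}
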